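# Short proofs that avoiding worst responses is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahunbay, Goldberg, Lock, Mertikopoulos, Pradelski and Tarbush studied action profiles in which no player plays a worst response. For every fixed number m ≥ 2 of actions, they proved that deciding whether such a profile exists is NP-complete, counting such profiles is #P-complete, and finding one in a potential game is PLS-complete. The last result rests on a gadget obtained from the Lovász Local Lemma. We reprove all of these statements with two explicit reductions, each verified in a few lines. Neither uses a gadget or probability. As a supplement, we give a closed formula for a smaller gadget.

## 1. Introduction

### Definitions

We use the model of [1]. Fix m ≥ 2 and let M = {0, …, m−1}. A *circuit game* has n ≥ 2 players, each with action set M. The payoff uᵢ(a) of player i at a profile a ∈ Mⁿ is a non-negative rational number. Its numerator and denominator are output in binary by a given Boolean circuit.

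A player is *worst-responding* at a if every change of her own action strictly increases her payoff. A profile is an *NWR profile* (no worst response) if no player is worst-responding. Every pure Nash equilibrium is an NWR profile.

A game is a *potential game* if there is a function φ: Mⁿ → ℝ such that every unilateral deviation changes φ and the deviator's payoff by the same amount. As in [1], this property is a promise, and φ is not part of the input. In an *identical-interest game*, all players have the same payoff function, which is then a potential.

### The theorem

Part A below is Theorem 1 of [1] together with its Corollaries 1 and 2. Part B is Theorem 2 of [1] together with its Remark 3.

> **Theorem** (Ahunbay et al. [1]). Fix any m ≥ 2, and consider circuit games with m actions per player.
>
> **A.** Deciding whether an NWR profile exists is NP-complete. Finding one is NP-hard. Counting them is #P-complete under parsimonious reductions.
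>
> **B.** Finding an NWR profile in a potential game is PLS-complete. The same holds for identical-interest games.

### The previous proofs

For m = 2, the NWR profiles are exactly the pure Nash equilibria, whose complexity is classical (see [6, 7]). For m ≥ 3, the only earlier proofs I know are those of [1].

For A, the reduction in [1] represents each variable of a circuit by a group of m players. Each payoff is a weighted sum of two terms. A global term tests that every group is unanimous and that the resulting assignment satisfies the circuit. A local term is a sum modulo m within the player's group.

For B, the reduction in [1] starts from a two-action potential game and replaces each player by a team of q = 6m·2ᵐ players. A team's actions are decoded into one bit by a *gadget* f: M^q → {0,1} with the following property.

> (★) At every input there is a coordinate such that every change of that coordinate changes f.

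The existence of f is the main step. It is proved by applying the Lovász Local Lemma to a random colouring of M^q. Further lemmas transfer the potential and the equilibria through f. Membership in PLS is proved by modifying the potential and rounding it in an order-preserving way.

### What is new

The theorem belongs to [1]. The contribution here is the proofs.

1. **Part A (Section 2).** We use one player per variable and payoffs in {0,1}. The NWR profiles are the satisfying assignments themselves. There are no groups, no unanimity test and no weighted terms. The sum modulo m is kept from [1]. It is also the classical strategy in the hat-guessing puzzle (see [3]).

2. **Part B (Section 3).** This is the larger simplification, and it uses a different idea. We keep m cuts of one graph and arrange that every deviation flips one vertex in each of two different cuts. This removes the teams, the gadget, the Local Lemma and the transfer lemmas. The membership proof is also shorter.

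3. **Supplement (Section 4).** We give an explicit function with property (★) on 2^(m−1) coordinates, in place of 6m·2ᵐ. The proof of the theorem does not use it.

### Results used

We rely only on two standard facts.

- **Circuit-SAT.** Deciding whether a Boolean circuit has a satisfying assignment is NP-complete. Counting its satisfying assignments is #P-complete under parsimonious reductions. See [2, 4, 8].

- **Local Max-Cut** (Schäffer and Yannakakis [6]). Consider a graph on a vertex set V with non-negative integer edge weights written in binary. For a cut X ⊆ V, let w(X) be the total weight of the edges between X and V∖X. To *flip* a vertex is to move it to the other side. A cut is *locally optimal* if no single flip increases w. Finding a locally optimal cut is PLS-complete.

## 2. Proof of Part A

Whether a profile is NWR can be checked with nm payoff evaluations. So the decision problem is in NP and the counting problem is in #P.

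For hardness, let C be a circuit with n inputs. We may assume n ≥ m, since adding inputs that are required to be 0 does not change the number of satisfying assignments. Let S ⊆ {0,1}ⁿ ⊆ Mⁿ be the set of satisfying assignments. Give player i ∈ {1, …, n} the payoff

$$
u_i(a)=\begin{cases}0 & \text{if } a\notin S \text{ and } a_1+\dots+a_n\equiv i \pmod m,\\ 1 & \text{otherwise.}\end{cases}
$$

Circuits for these payoffs can be built from C in polynomial time.

If a ∈ S, every player receives the maximum payoff 1. So a is a pure Nash equilibrium, and hence an NWR profile.

If a ∉ S, let i ∈ {1, …, m} be congruent to a₁ + … + aₙ modulo m. Player i receives 0. Every change of her action changes the sum modulo m and so gives her 1. She is worst-responding.

Thus the set of NWR profiles is exactly S, which proves all three hardness claims. ∎

## 3. Proof of Part B

### Hardness

Take an instance of Local Max-Cut with |V| ≥ 2. The game has one player for each tuple

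$$t=(t_0,\dots,t_{m-1})\in V^m .$$

A profile determines m cuts X₀, …, X_{m−1} of the graph as follows. All the cuts start empty, and **player t, by choosing action j, flips vertex tⱼ in cut Xⱼ.** Formally,

$$
X_j(a)=\{v\in V:\ \text{an odd number of players } t \text{ have } a_t=j \text{ and } t_j=v\}.
$$

Every player receives the same payoff,

$$
W(a)=w(X_0(a))+\dots+w(X_{m-1}(a)).
$$

**Claim.** If a is an NWR profile, then one of the cuts Xⱼ(a) is locally optimal.

*Proof.* Suppose that none is. For each j, choose a vertex tⱼ whose flip increases the weight of Xⱼ(a). Consider the player t = (t₀, …, t_{m−1}), and let j be her current action.

Suppose she switches to any action k ≠ j. Leaving action j flips tⱼ in Xⱼ, because undoing a flip is also a flip. Taking action k flips tₖ in Xₖ. No other cut changes. Two terms of W strictly increase and the others stay fixed. So player t is worst-responding, a contradiction. ∎

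Since m is fixed, there are polynomially many players, and a circuit for W can be built in polynomial time. The game has identical interests, and any maximiser of W is an NWR profile. Given any NWR profile, we test its m cuts and output a locally optimal one. This proves PLS-hardness for identical-interest games, and hence for potential games.

### Membership

Take a potential game with n players. Let b bound the number of output bits of each payoff circuit, so that all numerators and denominators are less than 2ᵇ. Add a constant to the potential so that φ(0, …, 0) = n2ᵇ.

As in [1, 5], we compute φ(a) in polynomial time by moving from (0, …, 0) to a one player at a time and adding up the movers' payoff changes. Each of these n changes has absolute value less than 2ᵇ, so φ ≥ 0.

Define a local search problem on the profiles, starting at (0, …, 0). The objective is the integer ⌊4ᵇφ(a)⌋. The neighbours of a are the profiles reached by a deviation of a *worst-responding* player. They can be listed in polynomial time.

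A move to a neighbour raises φ by a positive difference of two payoffs. That difference is at least 4⁻ᵇ, so the objective rises by at least 1. The local optima are therefore the profiles with no neighbours, and these are exactly the NWR profiles. Hence the problem is in PLS.

This completes the proof of the theorem. ∎

**Remark.** Both reductions apply unchanged to any solution concept that includes all pure Nash equilibria and only NWR profiles. In Section 2 these two sets coincide. In Section 3 an equilibrium exists, and every NWR profile yields a locally optimal cut.

## 4. Supplement: an explicit gadget

The PLS reduction in [1] has two features that the theorem does not require. Its number of players is linear in that of the source game, whereas ours is |V|ᵐ. Also, a profile in its game is NWR *if and only if* the decoded profile is an equilibrium. Both features can be obtained without the Local Lemma.

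Let E be the family of subsets of M of even size, so |E| = 2^(m−1). Consider vectors x = (x_T)_{T∈E} with entries in M. Let Y(x) ⊆ M be the set of values that occur an odd number of times in x. Since x has an even number of entries, |Y(x)| is even. Thus Y(x) ∈ E, so it is the name of a coordinate. Define

$$
f(x)=\Big(\tfrac12|Y(x)|+\#\{T\in E: x_T\in T\}\Big) \bmod 2 .
$$

**Proposition.** For every x, every change of the coordinate named Y(x) changes f. In particular, f has property (★).

*Proof.* Put T = Y(x), and change x_T from j to k ≠ j. Then Y(x) becomes the symmetric difference T △ {j, k}.

- If T contains both or neither of j and k, the first term of f changes by ±1 and the second is unchanged.
- If T contains exactly one of j and k, the first term is unchanged and the second changes by ±1.

In either case f changes. ∎

This f can be used directly in the team construction of [1]. Given a two-action game with n players, replace each player by a team indexed by E. Her action is f of the team's actions, and every team member receives her payoff. A deviation by one member changes at most her own team's decoded action. This has the following consequences.

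- A potential of the original game, composed with the decoding, is a potential of the new game.
- If the decoded profile is a pure Nash equilibrium, no member can gain, so the new profile is NWR.
- If the decoded profile is not an equilibrium, some original player gains by switching. Let x be her team's action vector. By the Proposition, member Y(x) of that team is worst-responding.

So both features hold, with 2^(m−1)·n players. This is smaller than the number in [1] by a factor of 12m.
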